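\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand\Symp{\operatorname{Symp}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Hess{\operatorname{Hess}}
\newcommand\dist{\operatorname{dist}}
\newcommand\ad{\operatorname{ad}}

\begin{document}

\title{Existence theorems for bi-Lagrangian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

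\begin{abstract}
We prove that every Lagrangian fibration of a closed symplectic manifold
can be deformed into two complementary Lagrangian foliations. As
applications we obtain bi-Lagrangian structures on all symplectic
nilmanifolds of dimension at most six, including those which have no
invariant ones, and on all orientable $T^{2}$-bundles over $T^{2}$, in
every cohomology class of non-zero square.
\end{abstract}

\maketitle

\section{Introduction}

A bi-Lagrangian structure on a symplectic manifold $(M,\omega)$ consists
of two smooth Lagrangian foliations $\FF$ and $\GG$ with
$TM=T\FF\oplus T\GG$. These structures are also called K\"unneth or
para-K\"ahler structures. They appear in the work of Hess~\cite{Hess} on
geometric quantization, and are the subject of the survey~\cite{EST} and
of the book~\cite{HK}. In this paper we show that they exist on every
closed symplectic manifold which is fibered by Lagrangian tori. We use
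this to settle the existence problem for nilmanifolds up to dimension six
and for torus bundles over the torus.

A standard source of closed examples are left-invariant structures on Lie
groups, that is, splittings of a symplectic Lie algebra into two
Lagrangian subalgebras. Baues and Cort\'es~\cite{BC} showed that a
nilpotent symplectic Lie algebra always has one such subalgebra.
Hamilton~\cite{Ham} determined, up to dimension six, when there are two
complementary ones. He found that for one of the three algebras in
dimension four, and for ten of the twenty-six symplectic algebras in
dimension six, there is no splitting for any symplectic form. This leaves
open whether the corresponding nilmanifolds are bi-Lagrangian, and makes
them natural candidates for closed manifolds with one Lagrangian foliation
but without a complementary pair. We prove that all of them are
bi-Lagrangian. The same holds for all two-step and all filiform symplectic
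nilmanifolds.

In dimension four the problem has a sharper form. A Lagrangian subbundle
of $TM$ forces $2c_{1}=0$, and the only closed symplectic four-manifolds
known to have torsion first Chern class are the $K3$ and Enriques surfaces
and the orientable $T^{2}$-bundles over $T^{2}$, cf.~\cite{Li}. For these
bundles Geiges~\cite{Geiges} realized every cohomology class of non-zero
square by a symplectic form. Their Lagrangian foliations are studied by
Hamilton and Kotschick~\cite{HK}, who give invariant bi-Lagrangian
structures for the geometries $Nil^{3}\times\R$ and $Sol^{3}\times\R$,
and show that there is none for $Nil^{4}$. We prove that every one of
these bundles is bi-Lagrangian, in each of the classes realized by Geiges.

One cannot obtain these results by looking for a complement to a given
Lagrangian fibration, because there may be no foliation at all transverse
to the fibers. Instead we deform the fibration twice, in opposite
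directions. A triangulation of the base gives rise to a deformation which
is positive semi-definite, and which degenerates only along the conormal
directions of the simplices of positive codimension. A second
triangulation gives a negative semi-definite deformation. When the
triangulations are in general position, the two deformed foliations are
complementary.

Several ingredients are borrowed from other contexts. The leaves spiral as
in Reeb's turbulization, and the use of triangulations in general position
to construct foliations goes back to Thurston~\cite{Thurston}. Convex
potentials on a polytope whose inverse Hessians extend smoothly to the
boundary are familiar from the work of Guillemin~\cite{Guillemin} and
Abreu~\cite{Abreu} on toric K\"ahler metrics.

The result on Lagrangian fibrations is Theorem~\ref{th:main} in
Section~\ref{s:main}, and nilmanifolds are treated in Section~\ref{s:nil}.
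In Section~\ref{s:flat} we extend the construction to flat symplectic
bundles, and deduce the result on torus bundles. Our method does not decide
the existence problem for the $K3$ and Enriques surfaces, nor for
nilmanifolds without a Lagrangian ideal.

\section{Preliminaries on Lagrangian fibrations}\label{s:prelim}

Here we fix notation for Lagrangian fibrations, and prove two lemmas about
triangulations of their bases. The facts about action-angle coordinates
can be found in~\cite{Duistermaat}.

By a Lagrangian fibration we mean a submersion $\pi\colon M\to B$ of a
closed connected symplectic $2n$-manifold onto an $n$-manifold, with
connected Lagrangian fibers. The base is covered by charts $U$ for which
$\pi^{-1}(U)=U\times T^{n}$ and $\omega=\sum dp_{i}\land d\theta_{i}$.
Locally, two such systems of action-angle coordinates are related by
\begin{equation}\label{eq:change}
p'=Ap+c \ , \qquad \theta'=(A^{T})^{-1}(\theta-\nabla g(p)) \ ,
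\end{equation}
with $A\in GL(n,\Z)$, a constant $c$ and a smooth function $g$. In
particular, $B$ is an affine manifold. A covector $\xi\in T^{*}_{b}B$
determines a vector field $\xi^{v}$ on $\pi^{-1}(b)$ by
$\omega(\,\cdot\,,\xi^{v})=\pi^{*}\xi$. In coordinates,
$\xi^{v}=\sum\xi_{i}\,\partial/\partial\theta_{i}$.

\begin{definition}
A connection is a horizontal lift $e\colon\pi^{*}TB\to TM$ which in
action-angle coordinates has the form $e(X)=(X,0)+(SX)^{v}$, for a smooth
symmetric tensor $S\colon TB\to T^{*}B$ on the base.
\end{definition}

Each action-angle chart has its own trivial connection, with $S=0$.
By~\eqref{eq:change} two trivial connections differ locally by a Hessian,
so the definition does not depend on the chart. Connections have Lagrangian
image, and they can be combined using partitions of unity on $B$.

\begin{lemma}\label{l:graph}
For a connection $e$ and a smooth symmetric tensor $H\colon T^{*}B\to TB$,
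$$
L(e,H)=\{\,e(H\xi)+\xi^{v} \ \vert \ \xi\in T^{*}B\,\}
$$
is a smooth Lagrangian subbundle of $TM$.
\end{lemma}
\begin{proof}
The vertical component of $e(H\xi)+\xi^{v}$ with respect to $e$ is
$\xi^{v}$. Hence $L(e,H)$ is the image of an injective bundle map, and has
rank $n$. Moreover,
$$
\omega(e(H\xi)+\xi^{v},e(H\zeta)+\zeta^{v})=\zeta(H\xi)-\xi(H\zeta)=0 \ .
\qedhere
$$
\end{proof}

Note that $H$ need not have constant rank, and that $L(e,0)$ is the tangent
bundle along the fibers.

Fix a Riemannian metric on $B$, a finite action-angle atlas, and $R>0$ such
that every ball of radius $R$ is relatively compact in one of the charts.
On such a ball affine functions and parallel vector fields are
unambiguously defined. A triangulation of $B$ is called affine if all its
simplices are affinely embedded. We always assume that the mesh $m$ is
smaller than $R/10$.

\begin{lemma}\label{l:general}
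There are affine triangulations $K$ and $K'$ of $B$, of arbitrarily small
mesh, which are in general position: if a closed simplex of $K$ meets a
closed simplex of $K'$, then their direction spaces together span the
tangent space of $B$.
\end{lemma}
\begin{proof}
The affine atlas makes $B$ a compact PL manifold, so it has a PL
triangulation, and a suitable subdivision $K$ is affine and as fine as we
wish~\cite{RS}. If we move the vertices of $K$ slightly and join them by
affine simplices in the same pattern, we obtain another triangulation $K'$,
because triangulations are stable under perturbations which are
$C^{1}$-small on each simplex~\cite[\S 8]{Munkres}.

Let $\tau_{1}$, $\tau_{2}$ be simplices of $K$, and $\tau_{2}'$ the
perturbation of $\tau_{2}$. If $\tau_{1}$ and $\tau_{2}$ are disjoint, then
so are $\tau_{1}$ and $\tau_{2}'$. Otherwise they lie in one chart, and for
an open dense set of positions of the new vertices the affine spans of
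$\tau_{1}$ and $\tau_{2}'$ are disjoint or transverse. There are only
finitely many pairs to consider.
\end{proof}

Let $K$ be an affine triangulation, with vertices $q_{i}$. If $q_{j}$ and
$q_{k}$ belong to a common simplex, then $X_{jk}$ denotes the parallel
vector field $q_{j}-q_{k}$ on the ball of radius $3m$ about $q_{j}$. For an
$n$-simplex $\sigma$ we let $U_{\sigma}$ be the ball of radius $2m$ about
its barycenter $c_{\sigma}$. The next lemma smoothes the barycentric
coordinates in such a way that they remain affine in the directions of a
nearby simplex.

\begin{lemma}\label{l:active}
Let $0<\epsilon<m$. There are a smooth partition of unity $\chi_{\sigma}$
subordinate to the $U_{\sigma}$, smooth functions $u_{i}$ on $B$ indexed by
the vertices, and a number $a>0$ with the following properties. Call the
vertex $q_{i}$ active at $b\in B$ if $u_{i}(b)>a$. Then for every $b$:
\begin{enumerate}
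\item The active vertices span a non-empty simplex $\tau(b)$ of $K$, and
$\dist(b,\tau(b))<\epsilon$.
\item If $q_{j}$ and $q_{k}$ are active, then at $b$ we have, for all
$\sigma$ and $i$,
\begin{equation}\label{eq:active}
d\chi_{\sigma}(X_{jk})=0 \ , \qquad du_{i}(X_{jk})=\delta_{ij}-\delta_{ik} \ .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda_{i}\colon B\to[0,1]$ be the piecewise affine barycentric
coordinates. Choose $0<a<1/(2n+2)$ so small that every point $b$ is at
distance less than $\epsilon$ from the simplex spanned by the $q_{i}$ with
$\lambda_{i}(b)\geq 2a$. This simplex is non-empty, because some
$\lambda_{i}(b)$ is at least $1/(n+1)$.

Let $\ell_{\sigma,i}$ be the affine function on $U_{\sigma}$ which agrees
with $\lambda_{i}$ on $\sigma$. It vanishes identically unless
$q_{i}\in\sigma$. For small $\delta>0$ the set
$$
\sigma_{\delta}=\{\,b\in U_{\sigma} \ \vert \
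\ell_{\sigma,i}(b)\geq-\delta \text{ for all } i\,\}
$$
is a compact simplex slightly larger than $\sigma$. Choose $\delta$ such
that $\vert\ell_{\sigma,i}-\lambda_{i}\vert<a/3$ on $\sigma_{\delta}$, for
all $\sigma$ and $i$. Let $\beta\colon\R\to[0,1]$ be smooth, equal to $0$
on $(-\infty,-\delta]$ and equal to $1$ on $[0,\infty)$, and set
$$
\hat\chi_{\sigma}=\prod_{i}\beta(\ell_{\sigma,i}) \ , \qquad
\chi_{\sigma}=\frac{\hat\chi_{\sigma}}{\sum_{\sigma'}\hat\chi_{\sigma'}} \ , \qquad
u_{i}=\sum_{\sigma}\chi_{\sigma}\,\ell_{\sigma,i} \ .
$$
Here $\hat\chi_{\sigma}$ is supported in $\sigma_{\delta}$ and is extended
by zero. It equals $1$ on $\sigma$, so the denominator is positive. We have
$\vert u_{i}-\lambda_{i}\vert<a/3$ everywhere.

A vertex $q_{j}$ active at $b$ satisfies $\lambda_{j}(b)>2a/3$. Therefore
the active vertices span a face of the smallest simplex containing $b$.
Conversely, every vertex with $\lambda_{j}(b)\geq 2a$ is active. This
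proves (1).

If $b\notin\sigma_{\delta}$, then $\hat\chi_{\sigma}$ vanishes near $b$.
Suppose that $b\in\sigma_{\delta}$, and that $q_{j}$ and $q_{k}$ are
active. Then $\ell_{\sigma,j}(b)$ and $\ell_{\sigma,k}(b)$ exceed $a/3$. In
particular $q_{j}$ and $q_{k}$ are vertices of $\sigma$, and so
$$
d\ell_{\sigma,i}(X_{jk})=\delta_{ij}-\delta_{ik} \ .
$$
The factors of $\hat\chi_{\sigma}$ with $i\neq j,k$ are thus annihilated by
$X_{jk}$, whereas those with $i=j,k$ are equal to $1$ near $b$. Hence
$d\hat\chi_{\sigma}(X_{jk})=0$ at $b$ for all $\sigma$, and both identities
in~\eqref{eq:active} follow.
\end{proof}

We write $V(b)\subset T_{b}B$ for the direction space of $\tau(b)$. It is
spanned by the $X_{jk}$ with $q_{j}$ and $q_{k}$ active at $b$.

\section{The existence theorem for Lagrangian fibrations}\label{s:main}

We begin with an example in which neither invariant foliations nor the
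fibration itself can be used to obtain a bi-Lagrangian structure.

\begin{example}\label{ex:filiform}
For $n\geq 2$ let $\fg$ have the basis $E_{1},\ldots,E_{2n}$, with non-zero
brackets $[E_{1},E_{i}]=E_{i+1}$ for $2\leq i<2n$. In terms of the dual
basis,
$$
\omega=\alpha_{1}\land\alpha_{2n}
+\sum_{i=2}^{n}(-1)^{i}\alpha_{i}\land\alpha_{2n+1-i}
$$
is a symplectic form. Let $\Gamma$ be a lattice in the simply connected
group $G$. The ideal spanned by $E_{n+1},\ldots,E_{2n}$ is Lagrangian and
belongs to the lower central series, so it defines a Lagrangian fibration
of $M=\Gamma\backslash G$. For $n=2$ we have $G=Nil^{4}$.

No symplectic form on $\fg$ has complementary Lagrangian subalgebras,
compare~\cite{Ham} for $n=2,3$. Indeed, on the abelian ideal
$\fa=\Ker\alpha_{1}$ such a form is $\ad E_{1}$-invariant. Its kernel on
this hyperplane is an invariant line, hence is spanned by $E_{2n}$. One of
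the two subalgebras contains some $Y\notin\fa$, as well as a non-zero
element of $\fa$. Applying $\ad Y$ repeatedly, we see that it contains
$E_{2n}$. But $E_{2n}$ pairs non-trivially with $Y$.

Furthermore, no foliation of $M$ is complementary to the fibers. To see
this we use an invariant measure, as in~\cite{HT}. Such a foliation would
give an action of $\Gamma$ on the universal cover $\R^{n}$ of a fiber, in
which the fundamental group $\Lambda=\Z^{n}$ of the fiber acts by
translations. We have $\gamma(x+\lambda)=\gamma(x)+A_{\gamma}\lambda$ for
$\lambda\in\Lambda$, with $A_{\gamma}$ unipotent. Being amenable,
$\Gamma/\Lambda$ preserves a probability measure $\mu$ on $T^{n}$. Then
$$
\gamma\longmapsto\Big(A_{\gamma}\,,\int_{T^{n}}(\gamma(x)-A_{\gamma}x)\,d\mu\Big)
$$
is a homomorphism to a unipotent group of affine transformations of
$\R^{n}$, and is injective on $\Lambda$. The image has nilpotency class at
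most $n$. This is impossible, because the commutators of length $n+1$ in
$\Gamma$ generate a non-trivial subgroup of $\Lambda$.
\end{example}

Thus both foliations have to be moved away from the fibration. Fix an
affine triangulation $K$ of $B$ and functions $\chi_{\sigma}$, $u_{i}$ as
in Lemma~\ref{l:active}. Choose a trivial connection $e_{\sigma}$ over each
$U_{\sigma}$, and a smooth function $\psi$ which vanishes on $(-\infty,a]$
and is positive on $(a,\infty)$. The weight $w_{i}=\psi(u_{i})$ is positive
exactly where $q_{i}$ is active, so $W=\sum w_{i}$ is positive everywhere.
We define
\begin{equation}\label{eq:H}
e=\sum_{\sigma}\chi_{\sigma}\,e_{\sigma} \ , \qquad
H=\frac{1}{2W}\sum_{j,k}w_{j}w_{k}\,X_{jk}\otimes X_{jk} \ .
\end{equation}
The support of $w_{j}w_{k}$ lies in the domain of $X_{jk}$, and is empty
unless $q_{j}$ and $q_{k}$ belong to a common simplex. Hence $H$ is a
smooth tensor on $B$. It is positive semi-definite, with image $V(b)$ at
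the point $b$.

\begin{proposition}\label{p:integrable}
For every $t\in\R$ the Lagrangian subbundle $L(e,tH)$ is integrable.
\end{proposition}
\begin{proof}
We may assume $t\neq 0$. At a point $b$ consider the symmetric form
$$
Q=\sum_{q_{i}\text{ active}}\frac{1}{w_{i}}\,du_{i}\otimes du_{i} \ .
$$
Given $\xi\in T_{b}^{*}B$, put $\xi_{i}=\xi(q_{i}-b)$ for the active
vertices, and $\bar\xi=W^{-1}\sum w_{i}\xi_{i}$. From~\eqref{eq:active}
and~\eqref{eq:H} we get, for active $q_{i}$,
$$
du_{i}(H\xi)=\frac{1}{W}\sum_{k}w_{i}w_{k}(\xi_{i}-\xi_{k})
=w_{i}(\xi_{i}-\bar\xi) \ .
$$
Therefore $Q(H\xi,X_{jk})=\xi_{j}-\xi_{k}=\xi(X_{jk})$ for active $q_{j}$
and $q_{k}$. This gives one inclusion in
\begin{equation}\label{eq:L}
L(e,tH)=\{\,e(X)+\xi^{v} \ \vert \ X\in V(b), \
\xi=t^{-1}Q(X,\cdot) \text{ on } V(b)\,\} \ ,
\end{equation}
and equality holds because both sides have dimension $n$.

Being active is an open condition. In any open subset of $B$ the set of
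active vertices is therefore constant near a point where their number is
maximal. So it is locally constant on an open dense subset. As the
Frobenius condition for a smooth subbundle is closed, it is enough to
verify it over this subset.

Near a point of this subset the spaces $V(b)$ are parallel. After a linear
change of the action coordinates, and the dual change of the local angle
coordinates, we have coordinates $(x,y,\theta,\phi)$ with
$$
\omega=dx\land d\theta+dy\land d\phi \ , \qquad V=\Ker(dy) \ .
$$
Here $x$ and $\theta$ have $\dim V$ components. We work over a coordinate
box so small that it is contained in $U_{\sigma}$ whenever it meets the
support of $\chi_{\sigma}$. By~\eqref{eq:change} the tensor $S$ describing
$e$ in these coordinates has the form
$S=\sum\chi_{\sigma}\Hess g_{\sigma}$, for some functions $g_{\sigma}$ on
the box. Let $f$ be a function on $(a,\infty)$ with $f''=1/\psi$, and set
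$$
h=\sum_{\sigma}\chi_{\sigma}\,g_{\sigma}
+\frac{1}{t}\sum_{q_{i}\text{ active}}f(u_{i}) \ .
$$
According to~\eqref{eq:active}, the $\chi_{\sigma}$ depend only on $y$, and
the $u_{i}$ are affine in $x$ for fixed $y$. It follows that
$$
\partial_{x}^{2}h=(S+t^{-1}Q)\vert_{V} \ .
$$
Now~\eqref{eq:L} says that $L(e,tH)$ is defined by the equations $dy=0$ and
$d\theta=\partial_{x}^{2}h\cdot dx$. These are the equations of the tangent
spaces to the fibers of the submersion
$(x,y,\theta,\phi)\mapsto(y,\theta-\partial_{x}h)$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{th:main}
Let $\pi\colon M\to B$ be a Lagrangian fibration of a closed symplectic
manifold $(M,\omega)$. There are two smooth families of Lagrangian
foliations $\FF_{t}$ and $\GG_{t}$, both equal to the fibration for $t=0$,
which are complementary for all sufficiently small $t\neq 0$. In
particular, $(M,\omega)$ has a bi-Lagrangian structure.
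\end{theorem}

No assumption is made on the monodromy or the Chern class of the fibration,
and the symplectic form is not changed.

\begin{proof}
Take $K$ and $K'$ as in Lemma~\ref{l:general}. Choose $\epsilon$ smaller
than both meshes, and such that a simplex of $K$ and a simplex of $K'$
which are disjoint have distance greater than $2\epsilon$. Apply
Lemma~\ref{l:active} and formula~\eqref{eq:H} to both triangulations,
marking the objects associated with $K'$ by primes. By
Proposition~\ref{p:integrable} we obtain Lagrangian foliations with
$$
T\FF_{t}=L(e,tH) \ , \qquad T\GG_{t}=L(e',-tH') \ .
$$

For every $b$ the simplices $\tau(b)$ and $\tau'(b)$ are both within
distance $\epsilon$ of $b$, so they intersect. General position gives
$V(b)+V'(b)=T_{b}B$. The positive semi-definite tensors $H$ and $H'$ have
images $V(b)$ and $V'(b)$, and hence $H+H'$ is positive definite.

Write $e'(X)=e(X)+(SX)^{v}$, where now $S$ is a global symmetric tensor on
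$B$. Suppose that $t\neq 0$ and that
$$
e(tH\xi)+\xi^{v}=e'(-tH'\zeta)+\zeta^{v}
$$
is tangent to both foliations. The horizontal and vertical components of
this equation with respect to $e$ are
$$
H\xi=-H'\zeta \ , \qquad \xi=\zeta-tSH'\zeta \ .
$$
Eliminating $\xi$ we find
$$
(H+H'-tHSH')\,\zeta=0 \ .
$$
The tensors $H$, $H'$ and $S$ do not depend on $t$, and $B$ is compact. For
small $t$ the operator in brackets is therefore invertible at all points.
Then $\zeta=0$ and $\xi=0$, so the foliations are complementary.
\end{proof}

\section{The existence theorem for nilmanifolds}\label{s:nil}

A nilmanifold is a quotient $M=\Gamma\backslash G$ of a simply connected
nilpotent Lie group by a lattice. The lattice determines a rational
structure on the Lie algebra $\fg$. If $\fj\subset\fg$ is a rational ideal,
with subgroup $J$, then $M\to\Gamma J\backslash G$ is a fibration whose
fibers are tangent to $\fj$, see~\cite[Chapter II]{Raghunathan}. Thus
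Theorem~\ref{th:main} applies to every invariant symplectic form which has
a rational Lagrangian ideal.

Lagrangian ideals were studied systematically by Baues and
Cort\'es~\cite{BC}, and the following lemma is essentially theirs. We give
the proof because we need the statement over $\Q$. Recall that a nilpotent
Lie algebra of dimension $2n\geq 4$ is filiform if its nilpotency class is
$2n-1$.

\begin{lemma}[cf.~\cite{BC}]\label{l:ideal}
Let $(\fg,\omega)$ be a nilpotent symplectic Lie algebra over $\Q$ or $\R$.
If $\fg$ is at most two-step nilpotent, or filiform, or of dimension at
most six, then it has a Lagrangian ideal. If $\fg$ is filiform, or
non-abelian of dimension four, this ideal can be taken to be a term of the
lower or the upper central series.
\end{lemma}
\begin{proof}
Let $\fg=C^{0}\supset C^{1}\supset\ldots$ and
$0=Z_{0}\subset Z_{1}\subset\ldots$ be the lower and the upper central
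series. We have $[C^{i-1},Z_{i}]=0$, so the identity
\begin{equation}\label{eq:closed}
\omega([X,Y],Z)+\omega([Y,Z],X)+\omega([Z,X],Y)=0
\end{equation}
shows by induction that $\omega(C^{i},Z_{i})=0$ for all $i$.

If $\fg$ is at most two-step nilpotent, then $C^{1}\subset Z_{1}$ is
isotropic, and any Lagrangian subspace containing it is an ideal. If $\fg$
is filiform of dimension $2n$, then $C^{n-1}$ has dimension $n$ and
contains $C^{n}\subset Z_{n-1}$ as a hyperplane. So $C^{n-1}$ is
Lagrangian. A four-dimensional algebra which is neither abelian nor
filiform has a two-dimensional center containing the line $C^{1}$, and this
center is Lagrangian.

It remains to consider dimension six. Let $Z\neq 0$ be central. Then
$Z^{\perp}\supset C^{1}$ is an ideal, and
$\bar\fg=Z^{\perp}/\langle Z\rangle$ is a nilpotent symplectic Lie algebra
of dimension four. An element $Y\notin Z^{\perp}$ induces a nilpotent
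derivation $D=\ad Y$ of $\bar\fg$. It suffices to find a $D$-invariant
Lagrangian ideal of $\bar\fg$, because its preimage is a Lagrangian ideal
of $\fg$. If $\bar\fg$ is not abelian, the ideal found above is invariant
under all derivations.

Suppose that $\bar\fg$ is abelian. We may assume $D\neq 0$, and choose
$0\neq X_{0}\in\Ker D\cap\operatorname{Im}D$. If $\dim\Ker D\geq 2$, then
$D^{-1}\langle X_{0}\rangle$ has dimension at least three. Its intersection
with $X_{0}^{\perp}$ contains a plane through $X_{0}$, which is Lagrangian
and $D$-invariant.

Otherwise $\bar\fg$ has a basis of the form $X,DX,D^{2}X,D^{3}X$. The
bracket of $X_{1},X_{2}\in Z^{\perp}$ is a multiple of $Z$, and
by~\eqref{eq:closed} its coefficient is a fixed non-zero multiple of
$\omega(DX_{1},X_{2})+\omega(X_{1},DX_{2})$. The Jacobi identity
$[DX_{1},X_{2}]+[X_{1},DX_{2}]=0$ thus becomes
$$
\omega(D^{2}X_{1},X_{2})+2\,\omega(DX_{1},DX_{2})+\omega(X_{1},D^{2}X_{2})=0 \ .
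$$
For $X_{1}=DX$ and $X_{2}=D^{2}X$ this reads $\omega(D^{2}X,D^{3}X)=0$.
Hence the image of $D^{2}$ is the required plane.
\end{proof}

\begin{theorem}\label{th:nil}
Let $M$ be a nilmanifold admitting a symplectic form. If $M$ has dimension
at most six, or if its Lie algebra is two-step nilpotent or filiform, then
$M$ is bi-Lagrangian. More precisely, every rational invariant symplectic
form on $M$ has a bi-Lagrangian structure. In dimension four, and in the
filiform case, this holds for every invariant symplectic form.
\end{theorem}
\begin{proof}
By Nomizu's theorem~\cite{Nomizu} every de Rham class of $M$ has an
invariant representative. For the class of a symplectic form this
representative has non-zero top power, and so is symplectic. The closed
invariant two-forms form a rational subspace of $\Lambda^{2}\fg^{*}$, so
there are rational invariant symplectic forms. For each of them
Lemma~\ref{l:ideal} gives a rational Lagrangian ideal, and
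Theorem~\ref{th:main} applies.

The terms of the central series are always rational. This gives the last
statement, except for the torus $T^{4}$, where one can use linear
foliations.
\end{proof}

This covers all nilmanifolds of the eleven Lie algebras for which
Hamilton~\cite{Ham} excluded invariant structures. Combining the theorem
with Example~\ref{ex:filiform}, we obtain in every even dimension
$2n\geq 4$ a nilmanifold which has bi-Lagrangian structures, but has no
invariant one. So, in contrast with symplectic forms, the existence of
bi-Lagrangian structures on a nilmanifold is not equivalent to their
existence on its Lie algebra.

\begin{remark}
From dimension eight on there are nilpotent symplectic Lie algebras without
Lagrangian ideals~\cite{BC}. The argument above says nothing about the
corresponding symplectic forms.
\end{remark}

\section{Flat symplectic bundles and torus bundles}\label{s:flat}

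To treat all $T^{2}$-bundles over $T^{2}$ we also need to allow symplectic
fibers. Let $\pi\colon(N,\omega)\to B$ be a Lagrangian fibration,
$(P,\eta)$ a closed symplectic manifold, and
$\rho\colon\pi_{1}(N)\to\Symp(P,\eta)$ a representation. On the suspension
$$
M=(\tilde N\times P)/\pi_{1}(N)
$$
the forms $\omega$ and $\eta$ define a symplectic pair in the sense
of~\cite{BK}, and their sum is symplectic. The group $\pi_{1}(N)$ acts on
the universal cover $\tilde B$ through its quotient $\pi_{1}(B)$.

\begin{definition}
An equivariant family of bi-Lagrangian structures on $(P,\eta)$ is a family
$(\cA_{b},\cB_{b})$ of such structures, depending smoothly on
$b\in\tilde B$, with $\rho(\gamma)_{*}\cA_{b}=\cA_{\gamma b}$ and
$\rho(\gamma)_{*}\cB_{b}=\cB_{\gamma b}$ for all $\gamma\in\pi_{1}(N)$.
\end{definition}

Such a family can exist even if $\rho$ preserves no bi-Lagrangian structure
on $P$.

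\begin{theorem}\label{th:flat}
If $(P,\eta)$ has an equivariant family of bi-Lagrangian structures, then
$(M,\omega+\eta)$ has a bi-Lagrangian structure.
\end{theorem}
\begin{proof}
By equivariance, and because $B$ and $P$ are compact, there is a $\kappa>0$
such that $\cA_{b}$ and $\cB_{b'}$ are complementary whenever
$\dist(b,b')<\kappa$.

Construct complementary foliations $\FF=\FF_{t}$ and $\GG=\GG_{t}$ on $N$
as in the proof of Theorem~\ref{th:main}, and define
$$
r(b)=\sum_{\sigma}\chi_{\sigma}(b)\,c_{\sigma} \ ,
$$
where the convex combination is taken in an affine chart around $b$. Only
barycenters within distance $2m$ of $b$ contribute. Hence, for small mesh,
$r\colon B\to B$ is a well-defined smooth map with $\dist(b,r(b))\leq Cm$,
where $C$ depends only on the metric and the atlas. Define $r'$ in the same
way using $K'$. We take the triangulations so fine that $r$ and $r'$ lift
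to equivariant self-maps of $\tilde B$, denoted by the same letters, which
move every point by less than $\kappa/2$.

At a point of $\tilde N\times P$ lying over $b\in\tilde B$ consider the
subspaces
\begin{equation}\label{eq:sum}
T\FF\oplus T\cA_{r(b)} \qquad\text{and}\qquad T\GG\oplus T\cB_{r'(b)} \ .
\end{equation}
They form smooth Lagrangian subbundles for $\omega+\eta$, which descend to
$M$ by equivariance. They are complementary, because this can be checked
separately on the two factors, and $\dist(r(b),r'(b))<\kappa$.

The projection of $T\FF$ to $T_{b}B$ is $V(b)$, and $dr$ vanishes on $V(b)$
by~\eqref{eq:active}. Therefore $r\circ\pi$ takes a constant value $b_{0}$
on each leaf of $\FF$ in $\tilde N$. The products of this leaf with the
leaves of $\cA_{b_{0}}$ are integral manifolds of the first subbundle
in~\eqref{eq:sum}. There is one through every point, so this subbundle is
integrable. The same argument with $r'$ applies to the second one.
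\end{proof}

For a point $P$ we recover the existence statement of
Theorem~\ref{th:main}. We conclude with the application to dimension four.

\begin{theorem}\label{th:torus}
Let $M$ be an orientable $T^{2}$-bundle over $T^{2}$. Every class in
$H^{2}(M;\R)$ with non-zero square is represented by a symplectic form
which has a bi-Lagrangian structure.
\end{theorem}
\begin{proof}
We use the classification of these bundles, see~\cite{SF,Geiges}. A bundle
is determined by its commuting monodromies $A_{1},A_{2}\in SL(2,\Z)$ and by
its Euler class in
$$
\Z^{2}/\big((A_{1}-I)\Z^{2}+(A_{2}-I)\Z^{2}\big) \ .
$$
If both monodromies are unipotent, then $M$ is a nilmanifold. In this case
a class of non-zero square has an invariant representative, which is
symplectic, and Theorem~\ref{th:nil} gives the result.

Assume now that the monodromy group is not unipotent. Abelian subgroups of
$PSL(2,\Z)$ are cyclic, so after changing the basis of $\pi_{1}(T^{2})$ we
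have $A_{2}=\pm I$. At least one of $A_{1}-I$ and $A_{2}-I$ is invertible.
Every vector in $\Z^{2}$ can therefore be written as
$$
(A_{1}-I)s_{2}-(A_{2}-I)s_{1} \qquad\text{with } s_{1},s_{2}\in\R^{2} \ .
$$
For the affine maps $\rho_{i}(z)=A_{i}z+s_{i}$ of $\R^{2}$ this vector is
the difference $\rho_{1}\rho_{2}-\rho_{2}\rho_{1}$. So $\rho_{1}$ and
$\rho_{2}$ commute on $P=\R^{2}/\Z^{2}$, and their suspensions realize all
Euler classes. Thus $M$ is such a suspension over $N=\R^{2}/\Z^{2}$. We use
coordinates $(x,y)$ on $N$, with $\rho_{1}$ corresponding to the unit
translation in $x$.

For $c_{1}c_{2}\neq 0$ put $\omega=c_{1}\,dx\land dy$ and
$\eta=c_{2}\,dz_{1}\land dz_{2}$. The projection $(x,y)\mapsto x$ is a
Lagrangian fibration of $N$ over the circle. As $SL(2,\R)$ is connected,
there is a smooth path $A(x)$ in $SL(2,\R)$ with $A(x+1)=A_{1}A(x)$ for all
$x\in\R$. Let $\cA_{x}$ and $\cB_{x}$ be the linear foliations of $P$ in
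the directions of the two columns of $A(x)$. The map $\rho_{1}$ takes this
pair to $(\cA_{x+1},\cB_{x+1})$, and $\rho_{2}$ preserves every linear
foliation. So the family is equivariant, and by Theorem~\ref{th:flat} the
form $\omega+\eta$ has a bi-Lagrangian structure.

Finally, the monodromy has no non-zero coinvariants on $H_{1}(P;\R)$, so
$b_{1}(M)=2$. Since the Euler characteristic vanishes, $b_{2}(M)=2$. The
classes of $dx\land dy$ and $dz_{1}\land dz_{2}$ have zero squares and
non-zero product, and so form a basis of $H^{2}(M;\R)$. The classes of
non-zero square are therefore exactly the $[\omega+\eta]$ with
$c_{1}c_{2}\neq 0$.
\end{proof}

\bigskip

\end{document}
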